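\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Extending partial isometries by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of Solecki's extension theorem for partial isometries, including its coherent form. A finite metric space is embedded in a finite-dimensional $\ell_\infty$ space so that each of its partial isometries is induced by a permutation of the coordinates. This leads to a self-contained proof of the existence and classification of finite minimal S-extensions, due to Etedadialiabadi and Gao, with no use of profinite topologies. We also show that their characterization of coherent S-extensions needs a stronger hypothesis in one direction, and we prove the corrected statement.
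\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Solecki \cite{S}, announced independently by Vershik \cite{V}. We state it in the stronger, coherent form of \cite[Corollary 1.13]{SS}.

\begin{thm}[Solecki]\label{thm:ext}
For every finite metric space $X$ there are a finite metric space $Y\supseteq X$ and a map $\phi$ from the partial isometries of $X$ to $\Iso(Y)$ such that
\begin{enumerate}
\item[(a)] $\phi(p)$ extends $p$ for every $p$;
\item[(b)] $\phi(p\circ q)=\phi(p)\circ\phi(q)$ whenever $\dom p=\ran q$;
\item[(c)] every distance in $Y$ is a sum of distances in $X$.
\end{enumerate}
\end{thm}

Etedadialiabadi and Gao \cite{EG} call $(Y,\phi)$ a \emph{$P$-type S-extension} of $X$ if $\phi$ extends the members of a given set $P$ of partial isometries. They reprove that finite ones exist, and they classify the minimal ones. Their parameters are certain normal subgroups $N$ of the group $\F(P)$ generated by $P$, called \emph{feasible prekernels}. Each $N$ gives a coset space $\Gamma_N$ with an action $\Phi_N$ and a weight function $w_N$; the definitions are recalled in Section~\ref{sec:prelim}. Their main theorem \cite[Theorem 1.2]{EG}, together with its converse and the existence statement, reads as follows.

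\begin{thm}[Etedadialiabadi--Gao]\label{thm:min}
Every finite metric space $X$ has a finite minimal $P$-type S-extension, and all such extensions are described as follows.
\begin{enumerate}
\item[(i)] If $(Y,\phi)$ is one, then $N=\ker\phi$ is a feasible prekernel of finite index, and $(Y,\phi)\cong(\overline{\Gamma_N}^{\rho},\overline{\Phi_N}^{\rho})$ for some $\Phi_N(\F(P))$-invariant pseudometric $\rho$ on $\Gamma_N$ consistent with $w_N$.
\item[(ii)] Conversely, for every feasible prekernel $N$ of finite index and every such $\rho$, the pair $(\overline{\Gamma_N}^{\rho},\overline{\Phi_N}^{\rho})$ is a finite minimal $P$-type S-extension of $X$.
\end{enumerate}
\end{thm}

We prove both theorems from first principles. The difficult point is the existence of a finite extension. Solecki and Pestov \cite{P} derive it from the Herwig--Lascar theorem \cite{HL}, while Rosendal \cite{R} and \cite{EG} derive it from the Ribes--Zalesskii theorem \cite{RZ}. The simplest earlier proof known to us is that of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN}. They first solve the extension problem for edge-labelled graphs. They then remove non-metric cycles, one length at a time, by a tower of constructions through which the automorphisms must be lifted. Finally they pass to the path metric.

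Our proof has no tower and no cycles to remove, because $Y$ is a cube with the supremum metric from the outset. Its coordinates are $1$-Lipschitz functions on $X$, and all we have to choose is how often each function is repeated. One triangular system of equations, \eqref{eq:m} below, makes this choice.

Several ingredients have a history. Embedding by Lipschitz functions goes back to Fr\'echet. Equalizing numbers of realizations of types is the method of Hrushovski \cite{H}, developed in \cite{He,HL}. Obtaining the automorphisms from permutations of an auxiliary set is the idea of \cite[Section 4]{HL}, which is also the first step of \cite{HKN}. The use of increasing bijections to get (b) is from \cite[Lemma 2.1]{SS}. Our partial order is the order of formal balls \cite{EH}, which Ma\v{s}ulovi\'c \cite{M} used in the Ramsey theory of metric spaces. The system \eqref{eq:m} is modelled on Shearer's measure \cite{Sh}. What appears to be new is Lemma~\ref{lem:count} and its use to prove Theorem~\ref{thm:ext}. For the classification we use the same orbit map as \cite{EG}, and shorten the argument by treating their three feasibility conditions as a single \emph{polygon condition}.

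The polygon condition also clarifies the second main result of \cite{EG}, which concerns coherence. Part (ii) of \cite[Theorem 1.3]{EG} is false as stated, as a three-point space shows (Section~\ref{sec:counter}). It becomes true when their coherent extensions of prekernels are replaced by the more restrictive \emph{metrically coherent} ones of Definition~\ref{def:mc}. The same replacement strengthens their part (i).

\begin{thm}\label{thm:coh}
Let $X_1\subseteq X_2$ be finite metric spaces, with sets $P_1\subseteq P_2$ of partial isometries as in Section~\ref{sec:prelim}. Let $(Y_1,\phi_1)$ be a minimal $P_1$-type S-extension of $X_1$, and let $N_1=\ker\phi_1$.
\begin{enumerate}
\item[(i)] If a $P_2$-type S-extension $(Y_2,\phi_2)$ of $X_2$ is coherent with $(Y_1,\phi_1)$, then $\ker\phi_2$ is a metrically coherent extension of $N_1$.
\item[(ii)] If $N_2$ is a metrically coherent extension of $N_1$, then $\Gamma_{N_2}$ carries an invariant pseudometric $\rho$, consistent with $w_{N_2}$, for which $(\overline{\Gamma_{N_2}}^{\rho},\overline{\Phi_{N_2}}^{\rho})$ is coherent with $(Y_1,\phi_1)$.
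\item[(iii)] If $Y_1$ is finite, then there is a finite minimal $(Y_2,\phi_2)$ as in {\rm(i)}. Hence $N_1$ has a metrically coherent extension of finite index.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:finite}, which can be read on its own, proves Theorem~\ref{thm:ext}. Sections~\ref{sec:min} and~\ref{sec:coh} prove Theorems~\ref{thm:min} and~\ref{thm:coh}, and Section~\ref{sec:open} asks about the size of the construction. We do not revisit the applications in \cite{EG} to ultraextensive and ultrametric spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{S-extensions}
Let $(X,d)$ be a finite metric space. A \emph{partial isometry} of $X$ is an isometry between two of its subspaces. An \emph{extension} of $X$ is a metric space containing a specified isometric copy of $X$.

Fix $a_0\in X$ and a set $P=P^{-1}$ of partial isometries, none of them a restriction of the identity. We assume that for each $a\neq a_0$ there is $t_a\in P$ with $t_a(a_0)=a$. Let $\F(P)$ be the group generated by $P$, subject only to the relations saying that the partial isometry $p^{-1}$ is the inverse of $p$. Put $t_{a_0}=1\in\F(P)$.

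A \emph{$P$-type S-extension} of $X$ is an extension $Y$ together with a homomorphism $\phi\colon\F(P)\to\Iso(Y)$ such that $\phi(p)$ extends $p$ for all $p\in P$. (That $\phi$ is a homomorphism is the standing convention of \cite[Section 4]{EG}.) It is \emph{minimal} if $Y$ is the orbit of $a_0$. This orbit always contains $X$, so every S-extension restricts to a minimal one. An \emph{isomorphism} of S-extensions is an $\F(P)$-equivariant bijective isometry.

\subsection{Coset spaces and links}
Let $H\leq\F(P)$ consist of the elements represented by words that, applied letter by letter, carry $a_0$ to $a_0$. For $N\unlhd\F(P)$ let $\Gamma_N=\F(P)/NH$, and let $\Phi_N$ be the action by left translation. Define $e\colon X\to\Gamma_N$ by $e(a)=t_aNH$; this does not depend on the choice of $t_a$. Since $t_{p(a)}^{-1}\,p\,t_a\in H$, we have
\begin{equation}\label{eq:equiv}
p\,e(a)=e(p(a))\qquad(p\in P,\ a\in\dom p).
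\end{equation}
If $\rho$ is a translation-invariant pseudometric on $\Gamma_N$, identifying points at distance zero gives a metric space $\overline{\Gamma_N}^{\rho}$ with an induced isometric action $\overline{\Phi_N}^{\rho}$.

A \emph{link} from $\alpha$ to $\beta$ of \emph{length} $\ell$ is a triple $(\alpha,\beta,\ell)\in\Gamma_N\times\Gamma_N\times[0,\infty)$. A pseudometric $\rho$ \emph{realizes} it if $\rho(\alpha,\beta)=\ell$. A \emph{chain} is a sequence of $n\geq0$ links, each starting where the previous one ends; the empty chain joins a point to itself. A set of links satisfies the \emph{polygon condition} if the length of each of its links is at most the total length of any chain in the set with the same ends. By the triangle inequality, this holds whenever one pseudometric realizes all the links in the set.

The \emph{$X$-links} are the triples
\[
\bigl(g\,e(a),\ g\,e(b),\ d(a,b)\bigr)\qquad(g\in\F(P),\ a,b\in X).
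\]

\begin{defn}
$N$ is a \emph{feasible prekernel} if the $X$-links satisfy the polygon condition.
\end{defn}

This is the notion of \cite{EG}. Their condition (C3) is the polygon condition for $n\geq1$. The case $n=0$ is their (C2), that $e$ is injective. The case $n=1$ is their (C1), that $X$-links with the same ends $\alpha,\beta$ have the same length. That length is the weight $w_N(\alpha,\beta)$. Thus $\rho$ is \emph{consistent with $w_N$} exactly when it realizes all $X$-links.

\section{Finite S-Extensions}\label{sec:finite}

A subset $I$ of a partially ordered set is a \emph{down-set} if $z'\leq z\in I$ implies $z'\in I$.

\begin{lem}\label{lem:count}
Let $Q$ be a nonempty finite partially ordered set, and let $h\colon Q\to\{0,1,2,\dots\}$ be strictly increasing. There is a finite family $(I_s)_{s\in\Omega}$ of down-sets, in which every down-set occurs, such that for $C\subseteq Q$ the number
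\[
|\{s\in\Omega: C\subseteq I_s\}|
\]
depends only on the isomorphism type of $(C,\leq,h|_C)$.
\end{lem}

\begin{proof}
For $C\subseteq Q$ put
\[
\nu(C)=\sum_{z\text{ maximal in }C}|Q|^{h(z)}.
\]
Suppose we add to a down-set a minimal element $z$ of its complement. The sum gains the term $|Q|^{h(z)}$. It loses only terms of elements below $z$; there are fewer than $|Q|$ of these, and each is at most $|Q|^{h(z)-1}$. So $\nu$ increases. Every larger down-set is reached by such steps, so $\nu(J)\geq\nu(I)+1$ for down-sets $J\supsetneq I$.

Let $M$ be the number of down-sets and let $W=\nu(Q)$. Define an integer $m(I)$ for each down-set $I$, from larger sets to smaller ones, by
\begin{equation}\label{eq:m}
\sum_{J\supseteq I}m(J)=M^{W-\nu(I)},
\end{equation}
where $J$ ranges over down-sets. These integers are positive. Indeed, if $m(J)>0$ for all $J\supsetneq I$, then for each such $J$ we have $m(J)\leq M^{W-\nu(J)}\leq M^{W-\nu(I)-1}$. There are fewer than $M$ such $J$, so $m(I)>0$.

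Let the family list each down-set $I$ exactly $m(I)$ times. A set $C\subseteq Q$ has the same maximal elements as the down-set it generates. By \eqref{eq:m}, it is therefore contained in exactly $M^{W-\nu(C)}$ members of the family. Finally, $\nu(C)$ depends only on the isomorphism type of $(C,\leq,h|_C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We may assume that $X$ has diameter $D>0$. Let $\Lambda$ be the set of finite sums of distances in $X$, including $0$, and put
\[
R=\{D-\lambda:\lambda\in\Lambda,\ \lambda<D\}.
\]
This set is finite and contains $D$. If $r\in R$ and $r>d(x,y)$, then $r-d(x,y)\in R$. Partially order $Q=X\times R$ by
\[
(y,r')\leq(x,r)\iff r'\leq r-d(x,y).
\]
The function $h(x,r)=|\{r'\in R:r'<r\}|$ is strictly increasing, so Lemma~\ref{lem:count} gives a family $(I_s)_{s\in\Omega}$. Let $V=R\cup\{0\}$, and let $Y=V^\Omega$ with the supremum metric.

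\smallskip
\emph{The embedding.} For $x\in X$ define $f_x\in Y$ by letting $f_x(s)$ be the largest $r$ with $(x,r)\in I_s$, or $0$ if there is none. As $I_s$ is a down-set,
\begin{equation}\label{eq:level}
f_x(s)\geq r\iff(x,r)\in I_s\qquad(r\in R).
\end{equation}
If $f_x(s)=r>d(x,y)$, then $I_s$ contains $(x,r)$ and hence $(y,r-d(x,y))$. So in all cases $f_y(s)\geq f_x(s)-d(x,y)$, and by symmetry $\|f_x-f_y\|_\infty\leq d(x,y)$. When $I_s$ is the down-set generated by $(x,D)$, we have $f_x(s)=D$ and $f_y(s)=D-d(x,y)$. Thus $x\mapsto f_x$ is an isometric embedding.

\smallskip
\emph{Proof of} (a). Let $p$ be a partial isometry with domain $A$. For $u\in V^A$ put
\begin{align*}
\Omega_u&=\{s: f_a(s)=u(a)\text{ for all }a\in A\},\\
\Omega'_u&=\{s: f_{p(a)}(s)=u(a)\text{ for all }a\in A\}.
\end{align*}
Each of these two families partitions $\Omega$, with empty cells allowed. Order $V^A$ pointwise. By \eqref{eq:level}, the sums $\sum_{v\geq u}|\Omega_v|$ and $\sum_{v\geq u}|\Omega'_v|$ count the $s$ for which $I_s$ contains, respectively,
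\[
\{(a,u(a)):a\in A,\ u(a)>0\}\quad\text{and}\quad\{(p(a),u(a)):a\in A,\ u(a)>0\}.
\]
Since $p$ preserves distances, it induces an order isomorphism between these sets that preserves $h$. By the lemma, the two sums are equal for every $u$. Downward induction on $u$ gives $|\Omega_u|=|\Omega'_u|$.

Fix a linear order on $\Omega$, the same for all $p$. Let $\sigma_p$ be the permutation of $\Omega$ that maps each $\Omega_u$ increasingly onto $\Omega'_u$. Then $f_{p(a)}\circ\sigma_p=f_a$ for $a\in A$. Hence the isometry $\phi(p)\colon f\mapsto f\circ\sigma_p^{-1}$ of $Y$ extends $p$.

\smallskip
\emph{Proof of} (b). If $\dom p=\ran q$, then $\sigma_q$ maps the cell $\Omega_u$, for $u\in V^{\dom q}$, increasingly onto $\Omega_{u\circ q^{-1}}$. In turn $\sigma_p$ maps this cell increasingly onto $\Omega_{u\circ q^{-1}\circ p^{-1}}$. So $\sigma_p\sigma_q=\sigma_{p\circ q}$, which gives (b).

\smallskip
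\emph{Proof of} (c). Round each distance in $Y$ up to the nearest element of the finite set $\Lambda\cap[0,D]$. Rounding up is monotone, and it is subadditive because $\Lambda$ is closed under addition. So the result is a metric. It agrees with $d$ on $X$, and each $\phi(p)$ is still an isometry.
\end{proof}

By (b), $\phi$ sends each restriction of the identity to the identity, and so $\phi(p^{-1})=\phi(p)^{-1}$. Thus $\phi|_P$ defines a finite $P$-type S-extension for every $P$.

\section{Minimal S-Extensions}\label{sec:min}

The classification comes from pulling back the metric along the orbit map.

\begin{lem}\label{lem:pull}
Let $(Y,\phi)$ be a $P$-type S-extension of $X$ and let $N=\ker\phi$. Then $\Psi(gNH)=\phi(g)(a_0)$ defines an equivariant map $\Psi\colon\Gamma_N\to Y$, and
\[
\rho(\alpha,\beta)=d_Y(\Psi(\alpha),\Psi(\beta))
\]
is an invariant pseudometric that realizes all $X$-links.
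\end{lem}

\begin{proof}
The group $N$ acts trivially on $Y$, and $H$ fixes $a_0$ because each $\phi(p)$ extends $p$. So $\Psi$ is well defined. It is equivariant by definition, so $\rho$ is invariant. Finally, $\Psi(e(a))=a$, so $\rho(g\,e(a),g\,e(b))=d(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
For existence, restrict the extension of Section~\ref{sec:finite} to the orbit of $a_0$.

(i) The index of $N$ is finite because $\Iso(Y)$ is finite. Take $\Psi$ and $\rho$ from Lemma~\ref{lem:pull}. Since $\rho$ realizes the $X$-links, $N$ is feasible and $\rho$ is consistent with $w_N$. By minimality $\Psi$ is onto, so it induces an equivariant isometry of $\overline{\Gamma_N}^{\rho}$ onto $Y$.

(ii) Since $\rho$ realizes the $X$-links, $e$ induces an isometric embedding of $X$ in the finite space $\overline{\Gamma_N}^{\rho}$. The action is transitive, and it extends each $p\in P$ by \eqref{eq:equiv}.
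\end{proof}

The proof of (ii) applies to infinite index as well, giving a minimal S-extension that may be infinite.

\section{Coherent S-Extensions}\label{sec:coh}

\subsection{A characterization}
We keep the notation of Theorem~\ref{thm:coh}, with a common base point $a_0\in X_1$. Write $\F_i=\F(P_i)$, so that $\F_1\leq\F_2$, and write $H_2$ for the subgroup $H$ of $\F_2$.

Following \cite{EG}, $(Y_2,\phi_2)$ is \emph{coherent} with $(Y_1,\phi_1)$ if three conditions hold: $Y_2$ extends $Y_1$, compatibly with the copies of $X_1$; $\phi_2(p)$ extends $\phi_1(p)$ for $p\in P_1$; and $\phi_1(g)\mapsto\phi_2(g)$, for $g\in\F_1$, is a well-defined group embedding. The third condition says that $\F_1\cap\ker\phi_2=N_1$. The inclusion $\subseteq$ here already follows from the first two.

For $N_2\unlhd\F_2$, the \emph{$Y_1$-links} in $\Gamma_{N_2}$ are the triples
\[
\bigl(\gamma gN_2H_2,\ \gamma g'N_2H_2,\ d_{Y_1}(\phi_1(g)(a_0),\phi_1(g')(a_0))\bigr)
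\qquad(\gamma\in\F_2,\ g,g'\in\F_1).
\]

\begin{defn}\label{def:mc}
$N_2\unlhd\F_2$ is a \emph{metrically coherent extension} of $N_1$ if $N_2\cap\F_1=N_1$ and the $X_2$-links and $Y_1$-links together satisfy the polygon condition.
\end{defn}

A \emph{coherent extension} in the sense of \cite[Definition 5.5]{EG} is a feasible prekernel $N_2$ with three further properties. In our language they are:
\begin{enumerate}
\item[(D1)] $N_2\cap\F_1=N_1$;
\item[(D2)] two $Y_1$-links with the same ends have the same length;
\item[(D3)] a $Y_1$-link and an $X_2$-link with the same ends have the same length.
\end{enumerate}
(Their (D3) omits the links written using $t_{a_0}=1$. This affects nothing below.) Conditions (D2) and (D3) are instances of the polygon condition for chains of one link. So every metrically coherent extension is coherent in their sense.

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
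(i) Coherence gives (D1). Apply Lemma~\ref{lem:pull} to $(Y_2,\phi_2)$. For $\gamma\in\F_2$ and $g\in\F_1$ we have $\Psi(\gamma gN_2H_2)=\phi_2(\gamma)(\phi_1(g)(a_0))$. So $\rho$ realizes the $Y_1$-links as well as the $X_2$-links, and the polygon condition follows.

(ii) Consider chains made of links of both kinds. They can be reversed and translated, so the $g\in\F_2$ for which a chain joins $e(a_0)$ to $g\,e(a_0)$ form a subgroup. This subgroup contains each $p\in P_2$: for $a\in\dom p$, go from $e(a_0)$ to $e(p(a))=p\,e(a)$ and then to $p\,e(a_0)$. Hence any two points of $\Gamma_{N_2}$ are joined by a chain.

Let $\rho(\alpha,\beta)$ be the infimum of the total lengths of chains from $\alpha$ to $\beta$. This is an invariant pseudometric, and by the polygon condition it realizes every link of either kind. As in Section~\ref{sec:min}, it yields a $P_2$-type S-extension of $X_2$. Since $\rho$ realizes the $Y_1$-links, sending $\phi_1(g)(a_0)$ to the class of $gN_2H_2$ defines an isometric embedding of $Y_1$. This embedding is $\F_1$-equivariant, and on $X_1$ it is the one induced by $e$. Finally, $N_1\subseteq N_2$ acts trivially on $\Gamma_{N_2}$. So the two extensions are coherent.

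(iii) We argue as in \cite[Lemma 5.4]{EG}. Glue $X_2$ and $Y_1$ along $X_1$, setting $d(x,y)=\min_{a\in X_1}(d(x,a)+d(a,y))$ for $x\in X_2$ and $y\in Y_1$. Apply Theorem~\ref{thm:ext} to this finite metric space to get $(Y,\theta)$. Put $\phi_2(p)=\theta(\phi_1(p))$ for $p\in P_1$, and $\phi_2(p)=\theta(p)$ for $p\in P_2\setminus P_1$. By (b), this defines a homomorphism on $\F_2$ with $\phi_2(g)=\theta(\phi_1(g))$ for all $g\in\F_1$. In particular $N_1$ acts trivially. The orbit $Y_2$ of $a_0$ contains $X_2$ and $Y_1$, and it is the required extension.
\end{proof}

\subsection{A counterexample}\label{sec:counter}
We show that feasibility and (D1)--(D3) do not suffice in Theorem~\ref{thm:coh}(ii). Let $X_1=\{a_0,a_1\}$ and $X_2=\{a_0,a_1,a_2\}$, where
\[
d(a_0,a_1)=d(a_1,a_2)=2,\qquad d(a_0,a_2)=1.
\]
Let $p\colon a_0\mapsto a_1$ and $q\colon a_0\mapsto a_2$ have domain $\{a_0\}$. Put $P_1=\{p^{\pm1}\}$ and $P_2=\{p^{\pm1},q^{\pm1}\}$. Then $H_2$ is trivial. Let $Y_1=\Z/4$ with twice the path metric of the $4$-cycle, where $a_0=0$, $a_1=1$, and $\phi_1(p)$ adds $1$. Thus $N_1=\langle p^4\rangle$.

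Let $N_2$ be the kernel of the homomorphism $\F_2\to\Z/4\times\Z/2$ given by $p\mapsto(1,0)$ and $q\mapsto(1,1)$. Then (D1) holds, and $\Gamma_{N_2}=\Z/4\times\Z/2$. The links from $\alpha$ to $\beta$ have the following lengths, where a dash means that there is no link.
\[
\begin{array}{c|cccccc}
\beta-\alpha&(0,0)&\pm(1,0)&\pm(1,1)&(0,1)&(2,0)&(2,1)\\ \hline
X_2\text{-link}&0&2&1&2&-&-\\
Y_1\text{-link}&0&2&-&-&4&-
\end{array}
\]
So (D2) and (D3) hold. The $X_2$-links are realized by the metric equal to $1$ on the differences $\pm(1,1)$ and to $2$ on all other nonzero differences. So $N_2$ is feasible.

However, $(2,0)=(1,1)+(1,1)$ and $(2,1)=(1,0)+(1,1)$. Hence every pseudometric consistent with $w_{N_2}$ has diameter at most $3$. Its metric quotient cannot contain $Y_1$, which has diameter $4$.

\section{Open Problems}\label{sec:open}

In Section~\ref{sec:finite}, let $n=|X|$ and $k=|R|$. Then $M\leq(k+1)^n$ and $W=n(nk)^{k-1}$, so the number of coordinates is
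\[
|\Omega|=M^W\leq(k+1)^{n^2(nk)^{k-1}}.
\]
The number $k$ depends only on the set of distances of $X$. We have not tried to optimize this bound.

\begin{ques}
Fix a finite set of distances. Does every $n$-point metric space with these distances embed in an $\ell_\infty$ space of dimension polynomial in $n$, in such a way that all its partial isometries are induced by permutations of the coordinates?
\end{ques}

\begin{thebibliography}{99}

\bibitem{EH} A. Edalat and R. Heckmann, \emph{A computational model for metric spaces}, Theoret. Comput. Sci. 193 (1998), 53--73.

\bibitem{EG} M. Etedadialiabadi and S. Gao, \emph{On extensions of partial isometries}, arXiv preprint, first posted March 2019.

\bibitem{He} B. Herwig, \emph{Extending partial isomorphisms on finite structures}, Combinatorica 15 (1995), 365--371.

\bibitem{HL} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000), 1985--2021.

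\bibitem{H} E. Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992), 411--416.

\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y and J. Ne\v{s}et\v{r}il, \emph{A combinatorial proof of the extension property for partial isometries}, Comment. Math. Univ. Carolin. 60 (2019), 39--47.

\bibitem{M} D. Ma\v{s}ulovi\'c, \emph{Pre-adjunctions and the Ramsey property}, European J. Combin. 70 (2018), 268--283.

\bibitem{P} V. Pestov, \emph{A theorem of Hrushovski--Solecki--Vershik applied to uniform and coarse embeddings of the Urysohn metric space}, Topology Appl. 155 (2008), 1561--1575.

\bibitem{RZ} L. Ribes and P. A. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993), 37--43.

\bibitem{R} C. Rosendal, \emph{Finitely approximable groups and actions. Part I: The Ribes--Zalesski\u{\i} property}, J. Symbolic Logic 76 (2011), 1297--1306.

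\bibitem{Sh} J. B. Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985), 241--245.

\bibitem{SS} D. Siniora and S. Solecki, \emph{Coherent extension of partial automorphisms, free amalgamation and automorphism groups}, arXiv:1705.01888.

\bibitem{S} S. Solecki, \emph{Extending partial isometries}, Israel J. Math. 150 (2005), 315--331.

\bibitem{V} A. M. Vershik, \emph{Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space}, Topology Appl. 155 (2008), 1618--1626.

\end{thebibliography}

\end{document}
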